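\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\operatorname{Dom}_s}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact rates for the fractional discrete Laplacian]
{Exact rates of approximation\\for the fractional discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the error, in $\ell^\infty(h\Z^n)$, made when $(-\Delta)^s$, $0<s<1$, is replaced by the fractional discrete Laplacian $(-\Delta_h)^s$. Let $u$ and $(-\Delta)^su$ be bounded and continuous. In every dimension, the error is $O(h^\gamma)$, $0<\gamma<2$, if and only if $u$ is in the H\"older--Zygmund class of order $2s+\gamma$. It is $O(h^2)$ if and only if $(-\Delta)^{s-1}\sum_i\partial_i^4u$ is bounded, and it is $o(h^2)$ only for constants. In dimension one, the largest error over the meshes of size at most $t$ is comparable to the second modulus of smoothness of $(-\Delta)^su$ at $t$. This last equivalence is false in higher dimensions. The converse estimates use the error at the nodes only, and they rest on a Liouville theorem for families of lattices.
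\end{abstract}

\maketitle

\section{Introduction and main results}

The fractional Laplacian $(-\Delta)^s$ on $\R^n$, $0<s<1$, is the Fourier multiplier with symbol $|\xi|^{2s}$. Its kernel is singular and has a heavy tail, which makes it delicate to discretize. One way around the kernel is to discretize the Laplacian first and take the power afterwards. Ciaurri, Roncal, Stinga, Torrea and Varona \cite[Theorem~1.1]{CRSTV15} proved that, for $n=1$ and $0<\gamma<1$, this produces a uniform error $O(h^\gamma)$ on H\"older functions of order $2s+\gamma$. The extension to higher dimensions is among the open problems in \cite{CRSTV18}. Our aim is to find, in every dimension, exactly which functions are approximated at each rate.

We begin by fixing the notation. For $h>0$ let $\Z_h^n=h\Z^n$ and
\[
\Delta_hu(x)=\sum_{i=1}^n\frac{u(x+he_i)-2u(x)+u(x-he_i)}{h^2},\qquad
(-\Delta_h)^su=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{t\Delta_h}u-u\big)\frac{dt}{t^{1+s}}.
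\]
These operators act on bounded functions on $\Z^n_h$ or on $\R^n$, and they commute with the restriction $r_h$ to $\Z_h^n$. Let $\Dom$ be the space of bounded continuous functions $u$ on $\R^n$ for which the distribution $(-\Delta)^su$ is a bounded continuous function. For $u\in\Dom$ we always write $f=(-\Delta)^su$ and
\[
E_h(u)=\big\|(-\Delta_h)^s(r_hu)-r_h\big((-\Delta)^su\big)\big\|_{\ell^\infty},\qquad
E_t^*(u)=\sup_{0<h\le t}E_h(u).
\]

Fix a radial, radially nonincreasing $\chi\in C_c^\infty(\{|\xi|<2\})$ with $\chi=1$ for $|\xi|\le1$, and put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$. We write $m(D)$ for the multiplier with symbol $m$. For \emph{dyadic} $t$, that is, $t\in2^\Z$, and for $h>0$, let
\[
u_t=\psi(tD)u,\qquad S_hu=\chi(t_hD)u,\qquad [u]_\alpha=\sup_tt^{-\alpha}\|u_t\|_\infty,
\]
where $t_h$ is the least dyadic number greater than $h$. The H\"older--Zygmund class $\Lambda^\alpha$, $\alpha>0$, consists of the bounded continuous $u$ with $[u]_\alpha<\infty$. It is classical that $[u]_{k+\beta}\le C[u]_{C^{k,\beta}}$ for $0<\beta\le1$, and that $\Lambda^{k+\beta}=C^{k,\beta}$ for $0<\beta<1$, see \cite{Triebel}. If $\alpha>2s$ then $\Lambda^\alpha\subset\Dom$. Finally, let
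\[
P=p(D)=\frac s{12}(-\Delta)^{s-1}\sum_{i=1}^n\partial_i^4,\qquad p(\xi)=\frac s{12}|\xi|^{2s-2}\sum_{i=1}^n\xi_i^4.
\]
Since $P$ maps the Schwartz class into $L^1$, $Pu$ is a distribution for every bounded $u$.

\begin{thm}\label{thm:main}
Let $n\ge1$, $0<s<1$ and $u\in\Dom$.
\begin{enumerate}[(i)]
\item Let $0<\gamma<2$. Then $E_h(u)=O(h^\gamma)$ as $h\to0$ if and only if $u\in\Lambda^{2s+\gamma}$, and
\[
C^{-1}[u]_{2s+\gamma}\le\sup_{h>0}h^{-\gamma}E_h(u)\le C[u]_{2s+\gamma}.
\]
\item $E_h(u)=O(h^2)$ if and only if $Pu\in L^\infty(\R^n)$, and
\[
C^{-1}\|Pu\|_\infty\le\sup_{h>0}h^{-2}E_h(u)\le C\|Pu\|_\infty.
\]
\item $E_h(u)=o(h^2)$ if and only if $u$ is constant.
\item If $u\in\Lambda^{2s+2}$ then $E_h(u)\le C(\|u\|_\infty+[u]_{2s+2})h^2\log(1/h)$ for $h\le1/2$, and this order is attained by some $u\in\Lambda^{2s+2}$.
\end{enumerate}
The constants depend only on $n$, $s$ and, in (i), on $\gamma$.
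\end{thm}

On the line, which is the setting of \cite{CRSTV15}, we can determine the error for each function at each scale. Let $\omega_2(f,t)=\sup_{|y|\le t}\|f(\cdot+y)-2f+f(\cdot-y)\|_\infty$.

\begin{thm}\label{thm:modulus}
Let $0<s<1$.
\begin{enumerate}[(a)]
\item If $n=1$ then, for all $u\in\Dom$ and $t>0$,
\[
C_s^{-1}\,\omega_2\big((-\Delta)^su,t\big)\le\sup_{0<h\le t}E_h(u)\le C_s\,\omega_2\big((-\Delta)^su,t\big).
\]
\item If $n\ge2$ there are Schwartz functions $u^J$ and a point $x_0$ such that $E_1^*(u^J)$ stays bounded as $J\to\infty$, while $\omega_2((-\Delta)^su^J,1)$ and $E_1(u^J(\cdot+x_0))$ tend to infinity. In particular, $E_1^*$ is not comparable to any translation invariant quantity.
\end{enumerate}
\end{thm}

The upper bounds follow from a short Littlewood--Paley argument. The main work goes into the lower bounds, for which we need the next inequality.

\begin{thm}\label{thm:inverse}
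Let $n\ge1$, $0<s<1$ and $u\in\Dom$. Then, for every dyadic $t$,
\[
\|f_t\|_\infty+t^2\|PS_tu\|_\infty\le C_{n,s}E_t^*(u).
\]
\end{thm}

\begin{rem}[On the error at the nodes]
A single mesh gives no lower bound: if $u(x)=\sin(\pi x_1/h)$ then $E_h(u)=0$. So different meshes have to be combined, and none of them may be translated. All of them contain the origin, and their nodes lie on countably many lines. Moreover, for $k\in\Z^n\setminus\{0\}$, no mesh of size at least $h$ has a node in the region $0<|k\cdot x|<h$. We have to show that a singularity of $u$ cannot go undetected near these hyperplanes or their intersections.
\end{rem}

The estimates of \cite{CRSTV15} for derivatives also extend. For a multi-index $l$, let $D_+^l$ and $D_0^l$ be the operators obtained from $\partial^l$ by replacing each $\partial_iv$ with $(v(\cdot+he_i)-v)/h$ and with $(v(\cdot+he_i)-v(\cdot-he_i))/(2h)$, respectively.

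\begin{thm}\label{thm:derivatives}
Let $n\ge1$, $0<s<1$, $0<\gamma<1$ and $u\in\Lambda^{2s+|l|+\gamma}$. Then
\[
\big\|D_+^l(-\Delta_h)^s(r_hu)-r_h\big(\partial^l(-\Delta)^su\big)\big\|_{\ell^\infty}\le C[u]_{2s+|l|+\gamma}\,h^\gamma,
\]
with $C$ independent of $u$ and $h$. For $D_0^l$ the same holds in the range $0<\gamma<2$.
\end{thm}

The case $n=1$ contains the four parts of \cite[Theorem~1.1]{CRSTV15}, see also \cite[Theorem~1.7]{CRSTV18}.

Several upper bounds have been found since those papers. Del Teso, Endal and Jakobsen \cite[Lemma~4.22]{DEJ} proved that $E_h(u)=O(h^2)$ for $u\in C_c^\infty(\R^n)$; see \cite{CJ} for an application to Bellman equations. Building on \cite{HZD}, Hao, Shi, Zhang and Du \cite[Section~2]{HSZD} obtained the rate $h^\gamma$, $\gamma\le2$, in any dimension, for $u\in L^1$ with $\int(1+|\xi|^{2s+\gamma})|\widehat u|\,d\xi<\infty$. These classes are strictly smaller than the ones in Theorem~\ref{thm:main}. For other discretizations, estimates under H\"older hypotheses can be found in \cite{DZ,HW}. We know of no earlier converse theorem for $E_h$. Theorem~\ref{thm:modulus}(a) is a strong converse inequality in the sense of Ditzian and Ivanov \cite{DI}, from whose theory we take the idea of isolating the leading term of the error. There, however, the error is measured at all points.

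We reduce Theorem~\ref{thm:inverse} to a Liouville theorem by compactness, as Simon \cite{Simon} did for Schauder estimates and Serra \cite{Serra} for nonlocal equations. The Liouville theorem is proved by a dimension reduction in the manner of Federer \cite{Federer}, with limits of subgroups in the sense of Chabauty \cite{Chabauty}, followed by Poisson summation.

The paper is organized as follows. Section~\ref{sec:direct} contains the upper bounds and the proof of Theorem~\ref{thm:derivatives}. The Liouville theorem is in Section~\ref{sec:Liouville}. Theorems~\ref{thm:inverse} and~\ref{thm:main} are proved in Section~\ref{sec:inverse}, and Theorem~\ref{thm:modulus} in Section~\ref{sec:modulus}. A technical compactness lemma is left for Section~\ref{sec:technical}. The letter $C$ denotes constants that may vary from line to line, and $\simeq$ means comparability with constants depending on $n$ and $s$. Sums and suprema over the index $t$ of $u_t$ run over dyadic numbers, and $\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}\,dx$.

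\section{The leading term of the error: upper bounds and proof of Theorem~\ref{thm:derivatives}}\label{sec:direct}

The kernel of $e^{t\Delta_h}-I$ has total variation at most $\min\{2,4nt/h^2\}$. Hence $(-\Delta_h)^s$ is convolution with a measure on $\Z_h^n$ of total mass zero and total variation $Ch^{-2s}$. Its symbol is $h^{-2s}\sigma(h\xi)^s$, where
\[
\sigma(\xi)=4\sum_{i=1}^n\sin^2(\xi_i/2)=|\xi|^2-\frac1{12}\sum_{i=1}^n\xi_i^4+\cdots.
\]
Since $\sigma(\xi)/|\xi|^2$ is bounded below for $0<|\xi|\le4$, Taylor's formula gives
\begin{equation}\label{eq:symbol}
\sigma(\xi)^s=|\xi|^{2s}-p(\xi)+R(\xi),\qquad|\partial^\beta R(\xi)|\le C_\beta|\xi|^{2s+4-|\beta|},\quad0<|\xi|\le4.
\end{equation}

Suppose that $|\partial^\beta m|\le At^{|\beta|}$ on $\{1/4\le t|\xi|\le4\}$ for $|\beta|\le n+1$. After a smooth cutoff to this annulus, $m$ has a kernel with $L^1$ norm at most $CA$. Therefore
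\begin{equation}\label{eq:mult}
\|m(D)u_t\|_\infty\le CA\|u_t\|_\infty.
\end{equation}
The symbols $|\xi|^{2s}$ and $p$ are homogeneous, and smooth and positive away from the origin. Applying \eqref{eq:mult} to them and to their reciprocals we get, for $u\in\Dom$,
\begin{equation}\label{eq:at}
a_t:=\|f_t\|_\infty\simeq t^{-2s}\|u_t\|_\infty\simeq t^2\|Pu_t\|_\infty,\qquad a_t\le C\|f\|_\infty.
\end{equation}

In particular $u=S_hu+\sum_{t\le h}u_t$, with uniform convergence. If $m$ is homogeneous of positive degree and smooth away from $0$, then $m\chi=\sum_{t\ge1}m\psi(t\cdot)$ has an integrable kernel. By scaling, $m(D)S_ru$ is bounded and tends to zero uniformly as $r\to\infty$. The same is true of $(-\Delta_h)^sS_ru$, because $S_ru$ is bounded and $\nabla S_ru\to0$ uniformly. Thus
\begin{equation}\label{eq:termwise}
(-\Delta_h)^su=\sum_t(-\Delta_h)^su_t,\qquad m(D)S_hu=\sum_{t>h}m(D)u_t.
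\end{equation}

\begin{lem}\label{lem:leading}
Let $u\in\Dom$, $h>0$ and $\Sigma_h=\sum_t\min\{(t/h)^{2s},(h/t)^3\}a_t$. Then
\begin{gather}
\big\|(-\Delta_{h'})^su-S_hf+(h')^2PS_hu\big\|_{L^\infty(\R^n)}\le C\Sigma_h,\qquad h'\in\{h,h/2\},\label{eq:leading}\\
E_h(u)\le\|f-S_hf\|_\infty+h^2\|PS_hu\|_\infty+C\Sigma_h,\label{eq:upper}\\
h^2\|PS_hu\|_\infty\le C\big(E_h^*(u)+\Sigma_h\big).\label{eq:lower}
\end{gather}
\end{lem}

\begin{proof}
For $t\le h$ we have $\|(-\Delta_{h'})^su_t\|_\infty\le C(t/h)^{2s}a_t$. For $t>h$, \eqref{eq:symbol} and \eqref{eq:mult} give
\[
\|(-\Delta_{h'})^su_t-f_t+(h')^2Pu_t\|_\infty\le C(h/t)^4a_t.
\]
Summing in $t$ we obtain \eqref{eq:leading}, and \eqref{eq:upper} follows. Now subtract the two cases of \eqref{eq:leading}. Since $\Z_h^n\subset\Z^n_{h/2}$,
\[
\tfrac34h^2|PS_hu|\le E_h(u)+E_{h/2}(u)+C\Sigma_h\quad\text{on }\Z_h^n.
\]
Every point is within distance $\sqrt n\,h$ of $\Z_h^n$, and $h^3\|\nabla PS_hu\|_\infty\le C\sum_{t>h}(h/t)^3a_t\le C\Sigma_h$. This proves \eqref{eq:lower}.
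\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}, and of part (iv)]
By \eqref{eq:upper} and \eqref{eq:at},
\begin{equation}\label{eq:upper2}
E_h(u)\le C\sum_t\min\{1,(h/t)^2\}a_t.
\end{equation}
For (i) we insert $a_t\le C[u]_{2s+\gamma}t^\gamma$. For (ii) we use \eqref{eq:upper} together with $a_t\le Ct^2\|Pu\|_\infty$ and $\|PS_hu\|_\infty\le C\|Pu\|_\infty$. For (iv) we insert in \eqref{eq:upper2} the bounds $a_t\le C[u]_{2s+2}t^2$ for $t\le1$ and $a_t\le C\|u\|_\infty$ for $t>1$.

To see that (iv) is sharp, take $u(x)=\sum_{j\ge0}2^{-j(2s+2)}\cos(2^jx_1)$, which is in $\Lambda^{2s+2}$. Then
\[
f(0)-(-\Delta_h)^su(0)=\sum_{j\ge0}2^{-j(2s+2)}h^{-2s}\big((2^jh)^{2s}-\sigma(2^jhe_1)^s\big).
\]
All the terms are nonnegative, and each one with $2^jh\le1$ is at least $h^2/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivatives}]
Let $\kappa=1$ for $D^l=D^l_+$, and $\kappa=2$ for $D^l=D_0^l$. The symbol of $D^l$ is $(i\xi)^lb(h\xi)$, with $b$ smooth and $b(\xi)=1+O(|\xi|^\kappa)$. Hence
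\[
\|D^l(-\Delta_h)^su_t-\partial^l(-\Delta)^su_t\|_\infty\le C\min\{1,(h/t)^\kappa\}\,t^{-2s-|l|}\|u_t\|_\infty.
\]
Indeed, for $t>h$ this follows from \eqref{eq:symbol} and \eqref{eq:mult}, and for $t\le h$ the two terms can be estimated separately. Since $0<\gamma<\kappa$, summing in $t$ gives the result.
\end{proof}

\section{Comparing two meshes: a Liouville theorem}\label{sec:Liouville}

Point values of $f$ do not pass to weak limits, so we eliminate $f$ by comparing the meshes of sizes $h$ and $h/2$. Put $\nu=n+3$, $N=n+4$ and
\[
T_h=h^{2s}(-h^2\Delta_h)^{2N}\big[(-\Delta_{h/2})^s-(-\Delta_h)^s\big].
\]
The power of $\Delta_h$ serves to improve the decay of the kernel. It involves only translations by $\Z_h^n$, so
\begin{equation}\label{eq:TE}
|T_hu|\le Ch^{2s}E_h^*(u)\quad\text{on }\Z_h^n,\qquad u\in\Dom.
\end{equation}
The symbol of $T_h$ is $(\sigma^{2N}q)(h\xi)$, where
\[
q(\xi)=\big(4\sigma(\xi/2)\big)^s-\sigma(\xi)^s.
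\]
The function $q$ is even, $4\pi\Z^n$-periodic, and smooth off $2\pi\Z^n$. It is positive off $4\pi\Z^n$, because $4\sigma(\xi/2)-\sigma(\xi)=16\sum_i\sin^4(\xi_i/4)$.

We work with functions modulo polynomials, described by their Fourier transforms. Let $W(t)=t^{2s}(1+t^\nu)$. An element $v$ of $\cX$ is given by a distribution $\widehat v$ on $\R^n\setminus\{0\}$ such that the smooth functions $v_t$, defined by $\widehat{v_t}=\psi(t\cdot)\widehat v$, satisfy
\[
\sup_t\|v_t\|_\infty/W(t)<\infty.
\]
Translations and dyadic dilations act on $\cX$. For $v\in\cX$ we have $\|T_hv_t\|_\infty\le C\min\{1,(h/t)^{4N}\}W(t)$, so $T_hv:=\sum_tT_hv_t$ converges uniformly to a continuous function. Each $u\in\Dom$ defines an element of $\cX$, and the two meanings of $T_hu$ agree by \eqref{eq:termwise}. For a linear subspace $V\subset\R^n$, let
\[
\cN(V)=\{v\in\cX:\ T_hv=0\text{ on }\Z_h^n+V\text{ for all sufficiently small }h>0\}.
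\]

\begin{thm}\label{thm:Liouville}
$\cN(V)=\{0\}$ for every subspace $V$, including $V=\{0\}$.
\end{thm}

We shall use the following lemma, whose proof is in Section~\ref{sec:technical}.

\begin{lem}\label{lem:compact}
Let $V$ be a subspace, $h_0>0$, $z_i\in\R^n$ and $v^i\in\cX$. Suppose that
\begin{enumerate}[(a)]
\item $|v_t^i(y)|\le CW(t)(1+|y|)^\nu$ and $\limsup_i|v_t^i(y)|\le CW(t)$, with $C$ independent of $i$, $t$, $y$;
\item $\inf_i|v_1^i(0)|>0$;
\item $|T_hv^i|\le\eps_i$ on $\Z_h^n+V-z_i$ for $0<h<h_0$, where $\eps_i\to0$.
\end{enumerate}
Then $\cN(V)\ne\{0\}$. If also $\dist(z_i,V)\to\infty$, then $\cN(V')\ne\{0\}$ for some subspace $V'\supsetneq V$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
Suppose the contrary. Choose $V$ of maximal dimension with $\cN(V)\neq\{0\}$, and $0\ne v\in\cN(V)$. In this proof constants may depend on $v$. Put
\[
d=n-\dim V,\qquad\rho(x)=\dist(x,V),\qquad L=\Z^n\cap V^\perp.
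\]
By duality, the closure of the group $\Z^n+V$ is $H=\{x:k\cdot x\in\Z\text{ for all }k\in L\}$. By continuity, $T_hv=0$ on $hH\supset\Z_h^n+L^\perp$ for small $h$. Maximality gives $L^\perp=V$, so $L$ is a lattice of rank $d$ in $V^\perp$. We write $\xi=\xi'+\zeta$ with $\xi'\in V$ and $\zeta\in V^\perp$.

\smallskip
\noindent\textit{Step 1: regularity away from $V$.} For $\delta\ge0$ let
\[
w_\delta(x,t)=t^{2s}\big[t^\nu+(1+\rho(x)/t)^{-\nu}+\delta\big].
\]
We claim that
\begin{equation}\label{eq:decay}
|v_t(x)|\le Cw_0(x,t)\quad\text{for all $x$ and $t$}.
\end{equation}
For $\delta>0$ the number $M_\delta=\sup_{x,t}|v_t(x)|/w_\delta(x,t)$ is finite. If \eqref{eq:decay} fails, there are $\delta_i\to0$, points $x_i$ and dyadic numbers $r_i$ such that
\[
M_{\delta_i}\to\infty,\qquad|v_{r_i}(x_i)|\ge\tfrac12M_{\delta_i}w_{\delta_i}(x_i,r_i).
\]
Since $v\in\cX$, this forces $w_0(x_i,r_i)/W(r_i)\to0$. Hence $r_i\to0$ and $\rho(x_i)/r_i\to\infty$. Set
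\[
v^i(y)=\frac{v(x_i+r_iy)}{M_{\delta_i}w_{\delta_i}(x_i,r_i)},\qquad z_i=\frac{x_i}{r_i}.
\]
Then $|v_1^i(0)|\ge1/2$, and (c) of Lemma~\ref{lem:compact} holds with $\eps_i=0$. Comparing the three terms of $w_\delta$ separately we find
\[
|v_t^i(y)|\le\frac{w_{\delta_i}(x_i+r_iy,r_it)}{w_{\delta_i}(x_i,r_i)}\le t^{2s}\max\{1,t,\Theta_i\}^\nu,\qquad
\Theta_i=\frac{1+\rho(z_i)}{1+\rho(z_i+y)/t}.
\]
Here $\Theta_i\le(1+|y|)\max\{1,t\}$, and $\Theta_i\to t$ because $\rho(z_i)\to\infty$. So (a) holds too. The last assertion of Lemma~\ref{lem:compact} now contradicts the maximality of $V$, and \eqref{eq:decay} is proved.

\smallskip
\noindent\textit{Step 2: Poisson summation.} We say that $\theta\in C_c^\infty(\R^n)$ has \emph{order} $\ell\in\{0,1,2\}$ if $\int_{V^\perp}Q(\zeta)\theta(\xi'+\zeta)\,d\zeta=0$ for all $\xi'\in V$ and all polynomials $Q$ of degree less than $\ell$. Order $0$ imposes no condition. The derivatives of $\widehat\theta$ of order less than $\ell$ then vanish on $V$, so
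\[
|\widehat\theta(x)|\le C\min\{1,\rho(x)\}^\ell(1+|x|)^{-n-1}.
\]
As $d+\ell<\nu$, \eqref{eq:decay} gives $\int|v_t\widehat\theta|\,dx\le Ct^{2s+d+\ell}$ for $t\le1$.

Let $h\le1$, let $\theta$ be supported in $\{|\xi|<1/h\}$, and let $k\in L\setminus\{0\}$. The number
\[
\langle\widehat{v_t},\theta(\cdot-2\pi k/h)\rangle=\int v_t(x)\widehat\theta(x)e^{-2\pi ik\cdot x/h}\,dx
\]
vanishes except for boundedly many $t$, all of which satisfy $t\le1$ and $t\simeq h/|k|$. Since $L$ has rank $d$, the series $\sum|k|^{-2s-d}$ converges. Therefore
\begin{equation}\label{eq:alias}
\sum_{k\in L\setminus\{0\}}\sum_t\big|\langle\widehat{v_t},\theta_k(\cdot-2\pi k/h)\rangle\big|\le Ch^{2s+d+\ell}
\end{equation}
whenever the $\theta_k$ have order $\ell$, are supported in $\{|\xi|<1/h\}$, and lie in a fixed bounded subset of $C_c^\infty(\R^n)$.

Now let $h$ be small, $\varphi\in C_c^\infty(\{0<|\xi|<1/h\})$ and $\varphi_1=\varphi/\sigma(h\cdot)^{2N}$. Apply the Poisson formula for the group $hH$ to the Schwartz function $\widehat{\varphi_1}\,T_hv_t$. Since $\sigma$ is $2\pi\Z^n$-periodic, we get, for a suitable Haar measure on $hH$,
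\[
\int_{hH}\widehat{\varphi_1}\,T_hv_t=\sum_{k\in L}\langle\widehat{v_t},q(h\cdot)\varphi(\cdot-2\pi k/h)\rangle.
\]
We sum in $t$. The left hand sides add up to $\int_{hH}\widehat{\varphi_1}\,T_hv=0$. On the right, the double series converges absolutely by \eqref{eq:alias}, applied to the finitely many functions $\theta_k=q(2\pi k+h\cdot)\varphi$. Thus
\begin{equation}\label{eq:Poisson}
\sum_{k\in L}\langle\widehat v,q(h\cdot)\varphi(\cdot-2\pi k/h)\rangle=0.
\end{equation}

\smallskip
\noindent\textit{Step 3: the form of $\widehat v$.} If $d=1$, write $L=\Z k_0$ and note that $k_0\notin2\Z^n$. Consider the functions
\[
m_0=1,\qquad m_1(\xi)=\xi\cdot k_0/|k_0|^2,\qquad m_2(\xi)=|\xi|^{2s},
\]
which are homogeneous of degrees $\mu_0=0$, $\mu_1=1$, $\mu_2=2s$. Let $I=\{0,1,2\}$ if $d=1$, $I=\{0\}$ if $d=2$, and $I=\emptyset$ otherwise. For $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ put $\Pi_j\varphi(\xi')=\int_{V^\perp}(m_j\varphi)(\xi'+\zeta)\,d\zeta$. We claim that
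\begin{equation}\label{eq:moments}
\Pi_j\varphi=0\ \text{ for all }j\in I\quad\Longrightarrow\quad\langle p\widehat v,\varphi\rangle=0.
\end{equation}

Fix such a $\varphi$ and let $h\to0$ in \eqref{eq:Poisson}. By \eqref{eq:symbol}, and because $\nabla\sigma(\pi k)=0$,
\begin{equation}\label{eq:q}
q(2\pi k+h\xi)=\begin{cases}\frac34h^{2s+2}p(\xi)+O(h^{2s+4}),&k\in2\Z^n,\\[2pt]
(4\sigma(\pi k))^s-h^{2s}|\xi|^{2s}+O(h^2),&k\in\Z^n\setminus2\Z^n.\end{cases}
\end{equation}
This holds with all derivatives in $\xi$ on compact subsets of $\R^n\setminus\{0\}$, uniformly in $k$. So the term $k=0$ in \eqref{eq:Poisson} is $\frac34h^{2s+2}\langle p\widehat v,\varphi\rangle+O(h^{2s+4})$. If $d=0$ there are no other terms. If $d\ge1$, then by \eqref{eq:alias} the other terms add up to
\[
O\big(h^{2s+d}(h^{\ell_1}+h^{2s+\ell_2}+h^2)\big),
\]
where $\varphi$ has order $\ell_1$ and $|\xi|^{2s}\varphi$ has order $\ell_2$. We may take $(\ell_1,\ell_2)=(2,1)$ if $d=1$, $(1,0)$ if $d=2$, and $(0,0)$ if $d\ge3$. In each case the sum is $o(h^{2s+2})$, and \eqref{eq:moments} follows.

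If $I=\emptyset$ we conclude that $v=0$, a contradiction. So $d\in\{1,2\}$. Take an even, nonnegative, nonzero $\phi\in C_c^\infty(V^\perp\setminus\{0\})$. For every $\xi'$ the functions $m_j(\xi'+\cdot)$, $j\in I$, are linearly independent on $\{\phi>0\}$, since $m_1$ is odd in $\zeta$ and $m_2$ is even and nonconstant. Their Gram matrix $\mathcal G(\xi')$ in $L^2(\phi\,d\zeta)$ is thus invertible. The smooth functions $b_j=\phi\sum_{i\in I}(\mathcal G^{-1})_{ji}m_i$ satisfy $\int m_ib_j\,d\zeta=\delta_{ij}$. Hence \eqref{eq:moments} applies to $\varphi-\sum_j(\Pi_j\varphi)b_j$ for any $\varphi$, and
\begin{equation}\label{eq:form}
\langle p\widehat v,\varphi\rangle=\sum_{j\in I}\langle A_j,\Pi_j\varphi\rangle,\qquad\varphi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
Here $A_j$ is the distribution on $V$ given by $\langle A_j,\eta\rangle=\langle p\widehat v,\eta(\xi')b_j\rangle$. It is just a number if $V=\{0\}$.

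\smallskip
\noindent\textit{Step 4: the $A_j$ vanish.} For $j\in I$ and $0<|\xi|<1$ let
\[
\Phi_j(\xi)=\sum_{k\in L}\frac{m_jq}{p}(\xi+2\pi k).
\]
The series converges locally uniformly with all its derivatives, because $2s+2-\mu_j>d$. In \eqref{eq:Poisson} take $\varphi(\xi)=\eta(\xi')g(h\zeta)$, where $\eta\in C_c^\infty(V)$, $g\in C_c^\infty(U)$, $U=\{\zeta\in V^\perp:0<|\zeta|<1/2\}$, and $h$ is small. We evaluate the $k$-th term by \eqref{eq:form} and take $h\zeta-2\pi k$ as the new variable. After cancelling the factor $h^{2s+2-d}$, this gives
\[
\sum_{j\in I}h^{-\mu_j}\Big\langle A_j,\ \eta(\xi')\int_U\Phi_j(h\xi'+\zeta)g(\zeta)\,d\zeta\Big\rangle=0.
\]
Since $v\ne0$, some $A_j$ is nonzero. Let $\mu$ be the largest $\mu_j$ with $A_j\neq0$. Multiply by $h^\mu$ and let $h\to0$. As $g$ is arbitrary,
\begin{equation}\label{eq:dependent}
\sum_{j\in I,\ \mu_j=\mu}\langle A_j,\eta\rangle\Phi_j=0\quad\text{on }U,\qquad\text{for all }\eta\in C_c^\infty(V).
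\end{equation}
This sum has a single term, except possibly when $s=1/2$ and the indices are $1$ and $2$. The functions $\Phi_0$ and $\Phi_2$ are even and positive, and $\Phi_1$ is odd. So \eqref{eq:dependent} contradicts the choice of $\mu$ once we know that $\Phi_1\not\equiv0$ on $U$ when $d=1$.

To check this, put $F(\tau)=\tau|\tau|^{-2s-2}$. Then
\[
p(k_0)\Phi_1(\tau k_0)=\sum_{l\in\Z}q\big((\tau+2\pi l)k_0\big)F(\tau+2\pi l).
\]
We let $\tau\to0^+$ and use \eqref{eq:q}. The term $l=0$ is $\frac34p(k_0)\tau+O(\tau^3)$. The other even $l$ contribute $O(\tau^{2s+2})$. Since $k_0\notin2\Z^n$, the odd $l$ contribute
\[
\big[(4\sigma(\pi k_0))^s-|k_0|^{2s}\tau^{2s}+O(\tau^2)\big]\sum_{l\text{ odd}}F(\tau+2\pi l).
\]
The last sum is smooth and odd near $\tau=0$, and equals $-c\tau+O(\tau^3)$ with $c=(2s+1)\sum_{l\text{ odd}}|2\pi l|^{-2s-2}>0$. As $0<s<1$, we obtain, for some constant $c'$,
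\[
p(k_0)\Phi_1(\tau k_0)=c'\tau+c|k_0|^{2s}\tau^{1+2s}+o(\tau^{1+2s}).
\]
This is not zero for small $\tau>0$, and the proof is complete.
\end{proof}

\section{Converse estimates: proofs of Theorem~\ref{thm:inverse} and Theorem~\ref{thm:main}}\label{sec:inverse}

Replacing $u$ by $r^{-2s}u(r\cdot)$ changes $f$ into $f(r\cdot)$ and $E_h$ into $E_{rh}$. If $r$ is dyadic, it also changes $a_t$ into $a_{rt}$.

\begin{lem}\label{lem:eps}
For each $0<\eps<1$ there is $C_\eps$ such that, for all $u\in\Dom$ and all dyadic $r$,
\[
a_r\le C_\eps E^*_{\eps r}(u)+\eps\sup_t\min\{1,(r/t)^3\}a_t.
\]
\end{lem}

\begin{proof}
By scaling we take $r=1$. The supremum is finite by \eqref{eq:at}, and it is at least $a_1$. If the lemma is false, there are $u^i\in\Dom$ for which the supremum equals $1$, $a_1>\eps$ and $E_\eps^*(u^i)\le1/i$. By \eqref{eq:at}, $\|u_t^i\|_\infty\le CW(t)$ for all $t$, and $|u^i_1(z_i)|\ge\eps/C$ at some point $z_i$. In view of \eqref{eq:TE}, the functions $v^i=u^i(\cdot+z_i)$ satisfy the hypotheses of Lemma~\ref{lem:compact} with $V=\{0\}$ and $h_0=\eps$. This contradicts Theorem~\ref{thm:Liouville}.
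\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
By scaling it is enough to prove that the finite number
\[
B=\sup_{r\le1}a_r+\|PS_1u\|_\infty
\]
is at most $CE_1^*(u)$. For dyadic $r\ge2$ we have $Pu_r=\psi(rD)(PS_1u+Pu_1)$. Hence \eqref{eq:at} gives
\begin{equation}\label{eq:growth}
a_r\le CB(1+r^2)\quad\text{for all dyadic }r.
\end{equation}
The supremum in Lemma~\ref{lem:eps} is then also at most $CB(1+r^2)$, and so
\[
a_r\le C_\eps E_1^*(u)+C\eps B(1+r^2)\quad\text{for }r\le1/\eps.
\]
Using \eqref{eq:growth} for $r>1/\eps$, we arrive at
\[
Y:=\sup_{r\le1}a_r+\sum_{r>1}r^{-3}a_r\le2C_\eps E_1^*(u)+C\eps B,
\]
with $C$ independent of $\eps$. On the other hand $\Sigma_1\le CY$, so \eqref{eq:lower} yields $B\le C(E_1^*(u)+Y)$. We conclude by fixing $\eps$ small, depending only on $n$ and $s$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $A_\gamma=\sup_{h>0}h^{-\gamma}E_h(u)$, $0<\gamma\le2$. Since $E_h(u)\le\|f\|_\infty+Ch^{-2s}\|u\|_\infty$, this number is finite exactly when $E_h(u)=O(h^\gamma)$ as $h\to0$. Also $E_t^*(u)\le A_\gamma t^\gamma$.

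By Theorem~\ref{thm:inverse} and \eqref{eq:at}, $\|u_t\|_\infty\le CA_\gamma t^{2s+\gamma}$, which completes (i). Next, $PS_tu\to Pu$ in the sense of distributions as $t\to0$. So Theorem~\ref{thm:inverse} shows that
\[
\|Pu\|_\infty\le C\liminf_{t\to0,\ t\in2^\Z}t^{-2}E_t^*(u)
\]
whenever the right hand side is finite. This completes (ii). If $E_h(u)=o(h^2)$, it gives $Pu=0$. Then $\widehat u$ is supported at the origin, so $u$ is a bounded polynomial, that is, a constant. The converse in (iii) is trivial.
\end{proof}

\section{The modulus of smoothness: proof of Theorem~\ref{thm:modulus}}\label{sec:modulus}

\begin{proof}[Proof of (a)]
Here $Pu=-\frac s{12}f''$. Recall that $\omega_2(f,\lambda t)\le(1+\lambda)^2\omega_2(f,t)$. If $\eta$ is an even Schwartz function, it follows that
\[
\Big|\int\big(f(x-ty)-f(x)\big)\eta(y)\,dy\Big|\le\frac12\int\omega_2(f,t|y|)|\eta(y)|\,dy\le C_\eta\,\omega_2(f,t).
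\]
Taking $\widehat\eta=\psi$, $\chi$ and $\xi^2\chi$ we get
\[
a_t\le C\omega_2(f,t),\qquad\|f-S_hf\|_\infty+h^2\|(S_hf)''\|_\infty\le C\omega_2(f,h).
\]
The first inequality implies $\Sigma_h\le C\omega_2(f,h)$. Then \eqref{eq:upper} gives $E_h(u)\le C\omega_2(f,h)$, which is the upper bound.

For the lower bound we may take $t=1$ by scaling. Write $E=E_1^*(u)$. We have
\[
\omega_2(f,1)\le4\|f-S_1f\|_\infty+\|(S_1f)''\|_\infty,
\]
and the last term is at most $CE$ by Theorem~\ref{thm:inverse}. In the proof of that theorem we showed that $B\le CE$, so $a_r\le CE(1+r^2)$ by \eqref{eq:growth}. Thus $\Sigma_h\le CE$ for $h\le1$. Now \eqref{eq:leading}, \eqref{eq:lower} and the definition of $E$ give
\begin{equation}\label{eq:nodes}
|f-S_hf|\le CE\quad\text{on }h\Z,\qquad0<h\le1.
\end{equation}
Let $g_h=S_hf-S_1f=\sum_{h<r\le1}f_r$. Given $x$, it suffices to find $h\le1$ with $x\in h\Z$ and $|g_h(x)|\le CE$. If $x=0$ take $h=1$. If $|x|\ge1$ take $h=|x|/\lceil|x|\rceil\in(1/2,1]$, so that $g_h$ has at most one term. If $0<|x|<1$ take $h=|x|$. The origin is a node of every mesh, so \eqref{eq:nodes} gives $|g_h(0)|\le CE$. Moreover $\|g_h'\|_\infty\le C\sum_{h<r\le1}a_r/r\le CE/h$. Hence $|g_h(x)|\le CE$ in this case too.
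\end{proof}

\begin{proof}[Proof of (b)]
Let $x_0=(1,\sqrt2,0,\dots,0)$. We first check that
\begin{equation}\label{eq:dioph}
\dist(x_0,\Z_h^n)\ge h^2/9,\qquad0<h\le1.
\end{equation}
If $k\in\Z^n$ and $|hk-x_0|\le1/2$, then $k_1,k_2>0$ and $\sqrt2k_1+k_2\le5/h$. As $|2k_1^2-k_2^2|\ge1$, we get $\sqrt3\,|hk-x_0|\ge h|\sqrt2k_1-k_2|\ge h^2/5$, which gives \eqref{eq:dioph}.

Define Schwartz functions by $\widehat\eta=\psi$ and $\widehat g=|\xi|^{-2s}\psi$, and note that $\eta(0)>0$. Put
\[
g^j(x)=2^{-2sj}g\big(2^j(x-x_0)\big),\qquad u^J=\sum_{j=1}^J\frac{g^j}j,
\]
so that $(-\Delta)^sg^j(x)=\eta(2^j(x-x_0))$. Let $h\le1$. If $2^jh<1$, then $E_h(g^j)\le C(2^jh)^2$ by \eqref{eq:symbol}. If $2^jh\ge1$, then $\|(-\Delta_h)^sg^j\|_\infty\le C(2^jh)^{-2s}$, while \eqref{eq:dioph} gives $|(-\Delta)^sg^j|\le C\min\{1,2^{-j}h^{-2}\}$ on $\Z_h^n$. Therefore
\[
E_h(u^J)\le C+C\sum_{j\ge1,\ h^{-1}\le2^j\le h^{-2}}\frac1j\le C.
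\]
However, $(-\Delta)^su^J(x_0)=\eta(0)\sum_{j\le J}1/j\to\infty$, whereas $(-\Delta)^su^J(x_0\pm e_1)$ and $\|(-\Delta_1)^su^J\|_\infty$ stay bounded. Both assertions follow.
\end{proof}

\section{A technical lemma: proof of Lemma~\ref{lem:compact}}\label{sec:technical}

\subsection{Limit of the functions}
We have $v_t^i=\chi(tD/2)v_t^i$. Differentiating the kernel and using (a), we get
\begin{equation}\label{eq:Bernstein}
|\partial^\beta v_t^i(y)|\le C_\beta t^{-|\beta|}W(t)(1+t)^\nu(1+|y|)^\nu.
\end{equation}
Along a subsequence, $v_t^i$ converges locally uniformly, and as a tempered distribution, for every $t$. Then $\widehat{v^i}=\sum_t\widehat{v_t^i}$ converges on $\R^n\setminus\{0\}$ to a distribution $\widehat v$, and $v_t=\lim_iv_t^i$. By (a) and (b), $v\in\cX$ and $v\ne0$.

The function $\sigma^Nq$ is $4\pi\Z^n$-periodic. It is of class $C^{2N}$, because $\sigma^N$ vanishes to order $2N$ on $2\pi\Z^n$, and near this set the derivatives of $q$ of order $m$ are $O(\dist(\cdot,2\pi\Z^n)^{-m})$. Expanding it in a Fourier series, we obtain
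\[
T_hv^i(y)=\sum_t\sum_{j\in\Z^n}c_j\,(-h^2\Delta_h)^Nv_t^i(y+hj/2),\qquad|c_j|\le C(1+|j|)^{-2N}.
\]
We use \eqref{eq:Bernstein} with $\beta=0$ if $t\le1$, and with $|\beta|=2N=2\nu+2$ if $t>1$. For $h<h_0$ and bounded $y$, the general term is then at most
\[
C\min\{t^{2s},t^{2s-2}\}(1+|j|)^{\nu-2N}.
\]
This is summable, as $2N-\nu=n+5$. By dominated convergence,
\begin{equation}\label{eq:limit}
T_{h_i}v^i(y_i)\to T_hv(y)\quad\text{whenever }h_i\to h\in(0,h_0)\text{ and }y_i\to y.
\end{equation}

\subsection{Limit of the meshes}
Consider the subgroups
\[
G_i=\{(\lambda,x)\in\R\times\R^n:\ x+\lambda z_i\in\Z^n+V\}.
\]
Along a further subsequence, the $1$-Lipschitz functions $\dist(\cdot,G_i)$ converge locally uniformly. Let $G$ be the zero set of the limit. It consists of the limits of convergent sequences $g_i\in G_i$, and it contains all cluster points of arbitrary sequences $g_i\in G_i$. In particular $G$ is a closed subgroup of $\R^{n+1}$.

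Clearly $G\supset\{0\}\times(\Z^n+V')$ with $V'=V$. If $\dist(z_i,V)\to\infty$ we can enlarge $V'$. Let $\bar z_i$ be the projection of $z_i$ on $V^\perp$, and let $e$ be a cluster point of $\bar z_i/|\bar z_i|$. For every real $a$ the point $a|\bar z_i|^{-1}(-1,\bar z_i)$ is in $G_i$. So $(0,ae)\in G$, and in this case we take $V'=V+\R e$.

For every $\lambda\in\R$, each $G_i$ meets the compact set $\{\lambda\}\times[0,1]^n$, and hence so does $G$. A closed subgroup of $\R^{n+1}$ is a countable union of cosets of a linear subspace contained in it. For $G$, this subspace cannot lie in $\{\lambda=0\}$. Thus $G$ contains a line $\R(1,-z)$.

Now let $0<h<h_0$ and $y\in\Z_h^n+V'-z$. Then $(1/h,y/h)\in G$, so it is a limit of points $(1/h_i,y_i/h_i)\in G_i$. This means that $h_i\to h$, $y_i\to y$ and $y_i\in\Z_{h_i}^n+V-z_i$. By (c) and \eqref{eq:limit}, $T_hv(y)=0$. Therefore $v(\cdot-z)$ is a nonzero element of $\cN(V')\subset\cN(V)$. \qed

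\begin{thebibliography}{99}

\bibitem{Chabauty} C. Chabauty, Limite d'ensembles et g\'eom\'etrie des nombres, \textit{Bull. Soc. Math. France} \textbf{78} (1950), 143--151.

\bibitem{CJ} I. Chowdhury and E. R. Jakobsen, Precise error bounds for numerical approximations of fractional HJB equations, arXiv:2308.16434.

\bibitem{CRSTV15} \'O. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea, and J. L. Varona, Fractional discrete Laplacian versus discretized fractional Laplacian, arXiv:1507.04986.

\bibitem{CRSTV18} \'O. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea, and J. L. Varona, Nonlocal discrete diffusion equations and the fractional discrete Laplacian, regularity and applications, \textit{Adv. Math.} \textbf{330} (2018), 688--738.

\bibitem{DEJ} F. del Teso, J. Endal, and E. R. Jakobsen, Robust numerical methods for nonlocal (and local) equations of porous medium type. Part II: Schemes and experiments, \textit{SIAM J. Numer. Anal.} \textbf{56} (2018), 3611--3647.

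\bibitem{DI} Z. Ditzian and K. G. Ivanov, Strong converse inequalities, \textit{J. Anal. Math.} \textbf{61} (1993), 61--111.

\bibitem{DZ} S. Duo and Y. Zhang, Accurate numerical methods for two and three dimensional integral fractional Laplacian with applications, arXiv:1804.02718.

\bibitem{Federer} H. Federer, The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension, \textit{Bull. Amer. Math. Soc.} \textbf{76} (1970), 767--771.

\bibitem{HW} R. Han and S. Wu, A monotone discretization for integral fractional Laplacian on bounded Lipschitz domains: pointwise error estimates under H\"older regularity, \textit{SIAM J. Numer. Anal.} \textbf{60} (2022), 3052--3077.

\bibitem{HSZD} Z. Hao, S. Shi, Z. Zhang, and R. Du, A simple and fast finite difference method for the integral fractional Laplacian of variable order, arXiv:2406.10524.

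\bibitem{HZD} Z. Hao, Z. Zhang, and R. Du, Fractional centered difference scheme for high-dimensional integral fractional Laplacian, \textit{J. Comput. Phys.} \textbf{424} (2021), 109851.

\bibitem{Serra} J. Serra, Regularity for fully nonlinear nonlocal parabolic equations with rough kernels, \textit{Calc. Var. Partial Differential Equations} \textbf{54} (2015), 615--629.

\bibitem{Simon} L. Simon, Schauder estimates by scaling, \textit{Calc. Var. Partial Differential Equations} \textbf{5} (1997), 391--403.

\bibitem{Triebel} H. Triebel, \textit{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
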